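\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bH{\mathbb{H}}
\def\ihh{\mathsf{iHH}}
\def\hr{\mathsf{HR}}
\def\HH{\mathsf{HH}}
\def\Tor{\mathsf{Tor}}
\def\Br{\mathsf{Br}}
\def\LBr{\mathbf{Br}}
\def\fix{\mathrm{fix}}
\def\norm{\mathsf{norm}}
\def\tr{\mathsf{tr}}
\def\res{\mathsf{res}}
\def\ra{\rightarrow}
\def\cL{\mathcal{L}}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\newcommand{\und}[1]{{\underline{#1}}}
\newcommand{\fx}[1]{\underline{#1}^{\fix}}
\newcommand{\bx}{\mathbin{\Box}}

\begin{document}
\title[Reflexive homology and Loday constructions without inverting $2$]
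{Reflexive homology, involutive Hochschild homology and equivariant Loday
constructions without inverting $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebra $A$ with anti-involution, Lindenstrauss and Richter identified
reflexive homology and involutive Hochschild homology with the homotopy groups
of an equivariant Loday construction, provided that $2$ is invertible and $A$
is flat over the ground ring $k$. We show that both theories are Loday
constructions with suitable coefficients for all $k$ and $A$, and that they
agree whenever $A$ is flat. We also determine when the original identification
holds. For flat $A$ it holds with all coefficients if and only if $A$ is flat
over $k[C_2]$. For a commutative algebra, flat or not, the transfer identifies
reflexive homology with the Loday construction if and only if $1$ is a trace,
and this extends to all finite groups. For an individual flat associative
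algebra we express the obstruction as Hochschild homology of its Frobenius
twist.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an algebra with anti-involution $a\mapsto\bar a$ over a commutative
ring $k$ and let $M$ be an involutive $A$-bimodule. There are several ways to
make Hochschild homology see the involution. Reflexive homology,
$\hr^{+,k}_*(A;M)$, is the functor homology of the reflexive crossed simplicial
group \cite{graves}. Involutive Hochschild homology, $\ihh^k_*(A;M)$, is $\Tor$
over the involutive enveloping algebra $A^{ie}$ \cite{fvg}. A third theory comes
from the equivariant Loday constructions of Lindenstrauss, Richter and Zou
\cite{lrz}, applied to the flip circle $S^\sigma$ and to fixed point Mackey
functors:
\[ L^k_*(A;M):=\pi_*\bigl(\cL^{C_2,\und{k}^c}_{S^\sigma}(\fx{A};\fx{M})(C_2/C_2)\bigr). \]
It is a form of Real Hochschild homology \cite{agh,lrz-real}. We omit $M$ from
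the notation if $M=A$.

Lindenstrauss and Richter prove in \cite[Theorems 9.4 and 9.6]{lr} that
\begin{equation}\label{eq:lr}
\ihh^k_*(A)\cong L^k_*(A)\cong\hr^{+,k}_*(A)
\end{equation}
if $2$ is invertible in $A$ and $A$ is flat over $k$. They also show that
\eqref{eq:lr} fails for $\F_2$ and $\Z$, although its outer terms agree in both
cases \cite[\S 8]{lr}. Graves had compared the outer terms over a field, for
algebras that are projective over $k[C_2]$ \cite[Theorem 9.1]{graves}. Richter
has extended the underlying formula for box products to finite groups of
invertible order \cite[\S 2]{richter}.

Our first result is a version of \eqref{eq:lr} without hypotheses.

\bigskip

\textbf{Theorem} (Theorems \ref{thm:both}, \ref{thm:alpha} and Proposition
\ref{prop:les}) \, Let $k$, $A$ and $M$ be arbitrary. Let $P\ra M$ be a
projective resolution over $A^{ie}$ and let $W\ra k$ be a free resolution over
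$k[C_2]$. Then
\[ \ihh^k_*(A;M)\cong L^k_*(A;P)\quad\text{and}\quad
   \hr^{+,k}_*(A;M)\cong L^k_*(A;M\otimes W). \]
This yields natural maps
\[ \ihh^k_*(A;M)\xrightarrow{\ \alpha\ }\hr^{+,k}_*(A;M)
   \xrightarrow{\ \beta\ }L^k_*(A;M). \]
If $A$ is flat over $k$, then $\alpha$ is an isomorphism. The kernel and the
cokernel of $\beta$ are always annihilated by $2$.

\bigskip

The change of coefficients is unavoidable (Remark \ref{rem:nogo}), so we ask
when $\alpha$ and $\beta$ are isomorphisms. We call $A$ \emph{tame} if the Tate
cohomology $\hat H^*(C_2;A\otimes_kV)$ vanishes for all $k[C_2]$-modules $V$.

\bigskip

\textbf{Theorem} (Theorems \ref{thm:alpha}, \ref{thm:beta} and Corollary
\ref{cor:flat}) \, Let $k$ and $A$ be arbitrary. The map $\beta$ is an
isomorphism for all $M$ if and only if $A$ is tame. The map $\alpha$ is an
isomorphism for all $M$ if and only if
$\Tor_n^{A\otimes A^\op}(A,A\otimes A^\op\otimes V)=0$ for all $n>0$ and all
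$k$-modules $V$. If $A$ is flat over $k$, then
\[ \ihh^k_*(A;M)\cong L^k_*(A;M)\cong\hr^{+,k}_*(A;M) \]
holds for all $M$ if and only if $A$ is flat over $k[C_2]$.

\bigskip

This contains \eqref{eq:lr}. It also covers, for instance, the rings of integers
of quadratic fields of odd discriminant and the integral Weyl algebra. For
commutative algebras the case $M=A$ already detects tameness, and there is a
criterion for every finite group and every space.

\bigskip

\textbf{Theorem} (Theorem \ref{thm:G} and Corollary \ref{cor:comm}) \, Let a
finite group $G$ act on a commutative $k$-algebra $R$ and let $X$ be a connected
finite simplicial $G$-set. The transfer
\[ \bH_*(G;\cL^k_X(R))\ra\pi_*\bigl(\cL^{G,\und{k}^c}_X(\fx{R})(G/G)\bigr) \]
is an isomorphism if and only if $\sum_{g\in G}gz=1$ for some $z\in R$. In
particular, $\beta\colon\hr^{+,k}_*(R)\ra L^k_*(R)$ is an isomorphism if and only
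if $z+\bar z=1$ for some $z\in R$.

\bigskip

For associative algebras, $\beta$ can be an isomorphism for $M=A$ although $A$
is not tame. The exact condition involves the Frobenius twist $A^{(1)}$ of $A$
and the derived Brauer quotient $\LBr$.

\bigskip

\textbf{Theorem} (Theorem \ref{thm:single}) \, Let $A$ be flat over $k$. Then
$\beta\colon\hr^{+,k}_*(A)\ra L^k_*(A)$ is an isomorphism if and only if
\[ \HH^{k/2}_*\bigl(A^{(1)};\LBr(\fx{A}\bx\fx{A})\bigr)=0. \]
Over a field of characteristic $2$ these groups are
$\Tor_*^{A^{(1)}}(\hat H^0(C_2;A),\hat H^0(C_2;A))$. Over $\Z$ they are the
homology groups of $\LBr(\fx A)\otimes^{\mathbb L}_{A/2}\LBr(\fx A)$, where
$\LBr(\fx A)$ has the two homology groups $\hat H^0(C_2;A)$ and
$\hat H^{-1}(C_2;A)$.

\bigskip

The examples in section \ref{sec:exs} rule out several simplifications of these
criteria. We leave open the problem of making the criterion for $M=A$ explicit
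for algebras that are neither flat nor commutative.

Several of our tools are known. Lemma \ref{lem:orbit} goes back to Lewis; see
\cite[\S 2]{richter}. The two resolutions in Lemma \ref{lem:hyper} are taken from
\cite[\S 6]{lr}, and Proposition \ref{prop:les} is an algebraic form of isotropy
separation. For Brauer quotients see \cite{broue}; their extension to complexes
is the modular fixed point functor of \cite{bg,fuhrmann}. Our formula for the
obstruction is modelled on the description of the geometric fixed points of Real
topological Hochschild homology by Dotto, Moi, Patchkoria and Reeh
\cite[\S 2]{dmpr}.

\section{Equivariant Loday constructions with coefficients}\label{sec:loday}

Throughout, $k$ is a commutative ring and $A$ is a unital associative $k$-algebra
with a $k$-linear anti-involution. Unadorned tensor products are taken over $k$,
and $C_2=\langle\tau\rangle$ acts diagonally on them. Chain complexes are
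non-negatively graded. We pass from simplicial objects to chain complexes, and
from multicomplexes to total complexes, without changing notation.

For a $k[C_2]$-module $V$ we write $\hat H^*(V)$ for the Tate cohomology of
$C_2$. It is $2$-periodic, with
\[ \hat H^0(V)=V^{C_2}/(1+\tau)V,\qquad
   \hat H^{-1}(V)=\ker(1+\tau)/(1-\tau)V, \]
and $H_n(C_2;V)=\hat H^{-n-1}(V)$ for $n>0$. Twisting $V$ by the sign exchanges
the two groups. We call $V$ \emph{cohomologically trivial} if both vanish;
retracts of modules $k[C_2]\otimes V$ are examples. We take $W$ to be the periodic
free resolution of $k$. The hyperhomology
$\bH_*(C_2;C)=H_*((C\otimes W)_{C_2})$ of a complex $C$ is invariant under
quasi-isomorphisms. It agrees with $H_*(C_{C_2})$ if all $C_n$ are
cohomologically trivial.

The group $C_2$ acts on $A^e=A\otimes A^\op$ by
$\tau(a\otimes b)=\bar b\otimes\bar a$, and $A^{ie}$ is the twisted group algebra
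$A^e[C_2]$. Involutive bimodules are the same as left $A^{ie}$-modules. We view $A$
as a right $A^{ie}$-module with $x\cdot(a\otimes b)=bxa$. Then
\[ A\otimes_{A^{ie}}M=(A\otimes_{A^e}M)_{C_2}\quad\text{and}\quad
   \ihh^k_*(A;M)=\Tor_*^{A^{ie}}(A,M). \]
Every $k[C_2]$-module $V$ gives an involutive bimodule $A^e\otimes V$. For a
$k$-module $V$ we have $A^{ie}\otimes V\cong A^e\otimes(k[C_2]\otimes V)$.

A module $\und X$ over the constant Green functor $\und k^c$ consists of a
$k[C_2]$-module $\und X^u=\und X(C_2/e)$ and a $k$-module
$\und X^t=\und X(C_2/C_2)$, with invariant $k$-linear maps $\res$ and $\tr$ that
satisfy $\res\circ\tr=1+\tau$ and $\tr\circ\res=2$. The symbol $\bx$ denotes the
box product over $\und k^c$. Thus $(\und X\bx\und Y)^u=\und X^u\otimes\und Y^u$ and
\begin{equation}\label{eq:box}
(\und X\bx\und Y)^t=\bigl(\und X^t\otimes\und Y^t\oplus
(\und X^u\otimes\und Y^u)_{C_2}\bigr)/\mathrm{FR},
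\end{equation}
where Frobenius reciprocity identifies $\tr(x)\otimes y$ with
$[x\otimes\res(y)]$ and $x\otimes\tr(y)$ with $[\res(x)\otimes y]$. The fixed
point functor $\fx V$ has the levels $V$ and $V^{C_2}$. The functor
$V\mapsto\fx V$ is right adjoint to $\und X\mapsto\und X^u$.

Let $\und N$ be the relative norm $\tilde N_e^{C_2,\und k^c}(\fx A)$ of
\cite[Definition 9.5]{lr}. This is an associative $\und k^c$-algebra with
$\und N^u=A^e$. The $k$-module $\und N^t$ is generated by transfers and by elements
$\{a\}$, $a\in A$, for which
\begin{equation}\label{eq:norm}
\res\{a\}=a\otimes\bar a,\quad
\{a+b\}=\{a\}+\{b\}+\tr(a\otimes\bar b),\quad
\{\lambda a\}=\lambda^2\{a\},\quad \{a\}\{b\}=\{ab\},
\end{equation}
where $\lambda\in k$. Through $\und N\ra\fx{A^e}$ the functor $\fx A$ is a right
$\und N$-module and every $\fx M$ is a left $\und N$-module.

For a left $\und N$-module $\und X$ we consider the bar construction
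\[ \cL(\und X):=B(\fx A,\und N,\und X),\qquad
   \cL(\und X)_n=\fx A\bx\und N^{\bx n}\bx\und X. \]
The Loday construction $\cL^{C_2,\und k^c}_{S^\sigma}(\fx A;\fx M)$ is
$\cL(\fx M)$; see \cite[\S 5, \S 9]{lr}. Hence $L^k_*(A;M)=\pi_*\cL(\fx M)^t$, and
the free level is $B(M):=B(A,A^e,M)$. We extend these definitions degreewise to
complexes of involutive bimodules, or equivalently to simplicial ones. For each
$\und k^c$-module $\und Y$ the extra degeneracy gives a chain homotopy equivalence
\begin{equation}\label{eq:extra}
\cL(\und N\bx\und Y)\xrightarrow{\ \simeq\ }\fx A\bx\und Y.
\end{equation}
At the free level it is an equivariant homotopy equivalence
$B(A^e\otimes V)\simeq A\otimes V$. Finally, every complex $\und C$ of
$\und k^c$-modules has a natural transfer map
\begin{equation}\label{eq:transfer}
(\und C^u\otimes W)_{C_2}\ra(\und C^u)_{C_2}\xrightarrow{\ \tr\ }\und C^t.
\end{equation}

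\begin{rem}
For $k=\Z$ one can also work over the Burnside functor, as in
\cite[Theorem 9.4]{lr}. The result is the same. Indeed, $\und\Z^c$ is a quotient
of the Burnside functor $N_e^{C_2}\Z$, so base change to $\und\Z^c$ does not alter
a $\und\Z^c$-module, and every simplicial degree contains the factor $\fx A$. Our
results for $k=\Z$ therefore apply to the absolute Loday construction.
\end{rem}

\section{Basic results about box products and norms}

We say that $\und X$ is of \emph{orbit type} if
$\tr\colon(\und X^u)_{C_2}\ra\und X^t$ is bijective. Note that $\fx V$ is of orbit
type if and only if $V$ is cohomologically trivial.

\begin{lem}\label{lem:orbit}
If $\und X$ is of orbit type, then so is $\und X\bx\und Y$ for every $\und Y$.
\end{lem}
\begin{proof}
Define a map from \eqref{eq:box} to $(\und X^u\otimes\und Y^u)_{C_2}$ by the
identity on the second summand and by
$\tr(x)\otimes y\mapsto[x\otimes\res(y)]$ on the first. It respects both
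relations because $[x\otimes(1+\tau)y]=[(1+\tau)x\otimes y]$, and it is inverse to
the transfer.
\end{proof}

The modules $\und k^c$ and $\und F:=\fx{k[C_2]}$ represent the two levels, so they
are projective generators. A \emph{permutation functor} is a direct sum of copies
of these two modules. We call a filtered colimit of permutation functors
\emph{good}.

The \emph{Brauer quotient} of $\und X$ is the $k/2$-module
$\Br(\und X)=\und X^t/\tr(\und X^u)$. We have $\Br(\fx V)=\hat H^0(V)$, and
\eqref{eq:box} shows that
$\Br(\und X\bx\und Y)\cong\Br(\und X)\otimes_{k/2}\Br(\und Y)$. The functor $\Br$
preserves colimits. We denote its total left derived functor by $\LBr$.

\begin{lem}\label{lem:good}
Let $\und X$ be good. Then $\und X\bx-$ is exact,
$\LBr(\und X)\simeq\Br(\und X)$, and
$\und X\bx\fx V\cong\fx{(\und X^u\otimes V)}$ for every $k[C_2]$-module $V$.
Finite sums and box products of good modules are good.
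\end{lem}
\begin{proof}
The module $\und k^c$ is the unit for $\bx$, and Lemma \ref{lem:orbit} gives
$\und F\bx\und Y\cong\fx{(k[C_2]\otimes\und Y^u)}$. In particular
$\und F\bx\und F\cong\und F\oplus\und F$. This proves the claims for permutation
functors. Filtered colimits are exact and commute with $\bx$, with fixed points
and with the derived functors of $\Br$.
\end{proof}

The \emph{Frobenius twist} of $A$ is the $k/2$-algebra
$A^{(1)}=k/2\otimes_{\varphi,k}A$, where $\varphi\colon k\ra k/2$ is the ring map
$\lambda\mapsto\lambda^2$. By \eqref{eq:norm}, the formula
$\lambda\otimes a\mapsto\lambda\{a\}$ defines an algebra map
$A^{(1)}\ra\Br(\und N)$. Thus $A^{(1)}$ acts on $\hat H^0(M)$ from the left by
$a\cdot m=am\bar a$, and on $\hat H^0(A)$ from the right by $x\cdot a=\bar axa$.

\begin{lem}\label{lem:normflat}
If $A$ is flat over $k$, then $\und N$ is good and $A^{(1)}\cong\Br(\und N)$.
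\end{lem}
\begin{proof}
After the substitution $a\otimes b\mapsto a\otimes\bar b$, the Mackey functor
$\und N$ is the value at $V=A$ of the functor
$N_k(V)=N_e^{C_2}V\bx_{N_e^{C_2}k}\und k^c$ on $k$-modules. This functor commutes
with filtered colimits, and $N_k(V)^u=V\otimes V$ carries the flip action. By
Lazard's theorem it suffices to consider a free module $V$ with basis
$v_1,\dots,v_r$.

We have $\tr(v\otimes v)=\tr\,\res\{v\}=2\{v\}$. Together with \eqref{eq:norm}
this shows that $N_k(V)^t$ is spanned by the $\{v_i\}$ and the
$\tr(v_i\otimes v_j)$ with $i<j$. Their restrictions form a basis of
$(V\otimes V)^{C_2}$. Hence $N_k(V)\cong\fx{(V\otimes V)}$ is a permutation
functor, and its Brauer quotient is free over $k/2$ on the $\{v_i\}$.
\end{proof}

\section{Reflexive and involutive Hochschild homology as Loday constructions}

In this section neither flatness nor the invertibility of $2$ is assumed.

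\begin{lem}\label{lem:hyper}
There is a natural isomorphism $\hr^{+,k}_*(A;M)\cong\bH_*(C_2;B(M))$.
\end{lem}
\begin{proof}
By \cite[Proposition 2.3]{graves}, reflexive homology is the hyperhomology of
$C_2$ with coefficients in the Hochschild complex, where the generator acts by
\[ m\otimes a_1\otimes\dots\otimes a_n\mapsto
(-1)^{n(n+1)/2}\,\bar m\otimes\bar a_n\otimes\dots\otimes\bar a_1. \]
Consider $Q=B(A,A^e,A^e)$ with the diagonal action, and $Q'=B(A,A,A)$ with the
action
\[ a_0\otimes\dots\otimes a_{n+1}\mapsto
(-1)^{n(n+1)/2}\,\bar a_{n+1}\otimes\dots\otimes\bar a_0. \]
Both are resolutions of $A$ by right $A^{ie}$-modules that split over $k$. Their
terms have the form $V\otimes A^e$ for $k[C_2]$-modules $V$. Moreover
$Q\otimes_{A^e}M=B(M)$, and $Q'\otimes_{A^e}M$ is the Hochschild complex with the
above action.

The complexes $Q\otimes W$ and $Q'\otimes W$ are again $k$-split resolutions of
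$A$. Their terms have the form $V\otimes A^{ie}$ for $k$-modules $V$, so they are
projective relative to $k$. By the comparison theorem of relative homological
algebra \cite[Chapter IX]{maclane}, the two resolutions are homotopy equivalent
over $A^{ie}$. Now apply $-\otimes_{A^{ie}}M$.
\end{proof}

\begin{thm}\label{thm:both}
Let $M$ be an involutive $A$-bimodule and let $P\ra M$ be a projective resolution
over $A^{ie}$. There are natural isomorphisms
\[ \ihh^k_*(A;M)\cong L^k_*(A;P),\qquad
   \hr^{+,k}_*(A;M)\cong L^k_*(A;M\otimes W). \]
\end{thm}
\begin{proof}
Let $Q$ be a complex of involutive bimodules whose terms are cohomologically
trivial. By Lemma \ref{lem:orbit} the transfer is an isomorphism
\begin{equation}\label{eq:coinv}
B(Q)_{C_2}\cong\cL(\fx Q)^t.
\end{equation}
For $Q=M\otimes W$ the left-hand side is $(B(M)\otimes W)_{C_2}$, so the second
claim follows from Lemma \ref{lem:hyper}.

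If the terms of $Q$ are retracts of modules $A^{ie}\otimes V$, then
\eqref{eq:extra} shows that each $B(Q_p)\ra A\otimes_{A^e}Q_p$ is an equivariant
homotopy equivalence. Taking coinvariants we obtain
\begin{equation}\label{eq:relproj}
L^k_*(A;Q)\cong H_*(A\otimes_{A^{ie}}Q).
\end{equation}
The first claim is the case $Q=P$.
\end{proof}

There is a chain map $P\ra M\otimes W$ over $M$, unique up to homotopy. We let
$\alpha$ and $\beta$ be the maps induced by $P\ra M\otimes W$ and by
$M\otimes W\ra M$. By naturality of the transfer, $\beta$ is the map that
\eqref{eq:transfer} induces for $\und C=\cL(\fx M)$.

\begin{rem}\label{rem:nogo}
Reflexive homology cannot be obtained by evaluating at $C_2/C_2$ a simplicial
Tambara functor that depends naturally on the ring. In fact, on torsion-free
commutative rings with involution, $\hr_0^{+,\Z}(R)=R_{C_2}$ has no natural unital
product. A natural biadditive product is determined by the element
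$p=[x]\cdot[y]$ of the free abelian group $\Z[x,\bar x,y,\bar y]_{C_2}$.
Substituting $2x$ for $x$, or $2y$ for $y$, shows that $p=a[xy]+b[x\bar y]$ for
integers $a,b$. Since $[y]=[\bar y]$ we get $a=b$. On $R=\Z$ the product of $m$ and
$n$ is then $2amn$, so there is no unit.
\end{rem}

\begin{thm}\label{thm:alpha}
The following are equivalent, and they hold if $A$ is flat over $k$.
\begin{enumerate}
\item $\Tor_n^{A^e}(A,A^e\otimes V)=0$ for all $n>0$ and all $k$-modules $V$.
\item The map $\alpha$ is an isomorphism for all $M$.
\item For each $M$ the graded groups $\ihh^k_*(A;M)$ and $\hr^{+,k}_*(A;M)$ are
isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
As $A^{ie}$ is free over $A^e$, we have
\[ \ihh^k_*(A;A^{ie}\otimes V)\cong\Tor_*^{A^e}(A,A^e\otimes V). \]
On the other hand $\hr^{+,k}_n(A;A^{ie}\otimes V)=H_n(C_2;A\otimes k[C_2]\otimes V)$
vanishes for $n>0$. So (3) implies (1), and clearly (2) implies (3).

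Assume (1). The bar resolution $Q=B(A^{ie},A^{ie},M)$ is $k$-split and has terms
of the form $A^{ie}\otimes V$. Since $M\otimes W\ra M$ is $k$-split as well, there
are chain maps $P\ra Q\ra M\otimes W$ over $M$. By (1) the terms of $Q$ are acyclic
for $A\otimes_{A^{ie}}-$, so \eqref{eq:relproj} shows that the first map induces an
isomorphism on $L^k_*$. The second map is a homotopy equivalence over $k$.
Therefore $B(Q)\ra B(M\otimes W)$ is a quasi-isomorphism. Both complexes consist of
cohomologically trivial modules, so it remains a quasi-isomorphism on
coinvariants. Now (2) follows from \eqref{eq:coinv}.

If $A$ is flat over $k$, then $B(A,A^e,A^e)$ is a flat resolution of $A$ over
$A^e$. Its tensor product with $A^e\otimes V$ is homotopy equivalent to
$A\otimes V$, which gives (1).
\end{proof}

\section{Relating $\cL^{C_2}_{S^\sigma}$ to reflexive homology}

\begin{defn}
The algebra $A$ is \emph{tame} if $A\otimes V$ is cohomologically trivial for
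every $k[C_2]$-module $V$.
\end{defn}

The name is borrowed from number theory, where surjectivity of the trace
characterizes tame ramification.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item If $z+\bar z=1$ for a central element $z$, then $A$ is tame. For commutative
$A$ the converse holds.
\item The algebra $A$ is flat over $k[C_2]$ if and only if it is tame and flat
over $k$.
\item If $k$ is a field or a principal ideal domain and $A$ is flat over $k$, then
$A$ is tame if and only if $\hat H^*(A)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiplication by $z$ is an endomorphism $f$ of $A\otimes V$ with
$f+\tau f\tau=\id$, so the Tate cohomology vanishes. Conversely, $\hat H^0(A)=0$
implies that $1$ is a trace.

(2) Flatness over $k[C_2]$ implies flatness over $k$. If $A$ is flat over $k$,
then $A\otimes W$ is a flat resolution of $A$ over $k[C_2]$, and hence
$\Tor_n^{k[C_2]}(A,V)=H_n(C_2;A\otimes V)$.

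(3) If $\hat H^*(A)=0$, then the doubly infinite complex with terms $A$ and
differentials $1\pm\tau$ is exact. Its cycles are torsion-free, hence flat, so it
stays exact after tensoring with any $k$-module. Thus $A\otimes V$ is
cohomologically trivial if $\tau$ acts on $V$ as $1$ or as $-1$. In general $V$ is
an extension of $V/V^{C_2}$, where $\tau=-1$, by $V^{C_2}$, and $A\otimes-$ is
exact.
\end{proof}

\begin{thm}\label{thm:beta}
For arbitrary $k$ and $A$ the following are equivalent.
\begin{enumerate}
\item The algebra $A$ is tame.
\item The map $\beta\colon\hr^{+,k}_*(A;M)\ra L^k_*(A;M)$ is an isomorphism for
all $M$.
\item There is an $n>0$ such that $\beta$ is injective in degree $n$ for all $M$.
\item For $n=0$ and $n=1$ the functors $\hr^{+,k}_n(A;-)$ and $L^k_n(A;-)$ are
naturally isomorphic.
\end{enumerate}
If $A$ is flat over $k$, then these are also equivalent to:
\begin{enumerate}
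\item[(5)] There is an $n>0$ such that the groups $\hr^{+,k}_n(A;M)$ and
$L^k_n(A;M)$ are isomorphic for each $M$.
\end{enumerate}
\end{thm}
\begin{proof}
If $A$ is tame, then $\fx A$ is of orbit type, so $\cL(\fx M)^t=B(M)_{C_2}$ by
Lemma \ref{lem:orbit}. Every term of $B(M)$ has the form $A\otimes V$ and is
therefore cohomologically trivial. This proves (2), which implies (3), (4) and
(5).

For the converse implications, let $V$ be a $k[C_2]$-module and let
$M_V=A^e\otimes V$. Lemma \ref{lem:hyper} and \eqref{eq:extra} give
\[ \hr^{+,k}_n(A;M_V)\cong H_n(C_2;A\otimes V). \]
If this group vanishes for a single $n>0$ and all $V$, then $A$ is tame, because
we may twist $V$ by the sign. The unit of the adjunction is a map of
$\und N$-modules
\begin{equation}\label{eq:unit}
\und N\bx\fx V\ra\fx{M_V}
\end{equation}
that is the identity at the free level. By naturality of \eqref{eq:transfer}, the
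map $\beta$ for $M_V$ factors through $\pi_*\cL(\und N\bx\fx V)^t$. By
\eqref{eq:extra} this is $(\fx A\bx\fx V)^t$, concentrated in degree zero. So
$\beta$ vanishes in positive degrees, and (3) implies (1). If $A$ is flat, then
\eqref{eq:unit} is an isomorphism by Lemmas \ref{lem:good} and
\ref{lem:normflat}. Hence $L^k_n(A;M_V)=0$ for $n>0$, and (5) implies (1).

Finally assume (4). The functor $\hr_0^{+,k}(A;-)=A\otimes_{A^{ie}}-$ is right
exact, hence so is $L_0^k(A;-)$. By \eqref{eq:coinv}, the degree zero part
$\beta_0$ of $\beta$ is bijective on free $A^{ie}$-modules. It is therefore
bijective for all $M$. For $M=A^e$ we have just seen that $\beta_0$ factors through
$1+\tau\colon A_{C_2}\ra A^{C_2}$, and so $\hat H^{-1}(A)=0$.

Next take $M=\mathrm{Hom}_k(A,A)$, with $(cf)(x)=f(x\cdot c)$ for $c\in A^e$ and
with $\bar f(x)=\overline{f(\bar x)}$. Evaluation is equivariant, and we consider
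\[ \varepsilon\colon L_0^k(A;M)\xrightarrow{\ \res\ }A\otimes_{A^e}M\ra A. \]
For $x\in A^{C_2}$ the element $x\otimes\id$ of $(\fx A\bx\fx M)^t$ is sent to
$x$. The image of $\varepsilon\beta_0$ lies in $(1+\tau)A$, and $\beta_0$ is onto.
Thus $\hat H^0(A)=0$.

We conclude that $\fx A$ is of orbit type. Then
$\cL(\fx{M_V})^t=B(M_V)_{C_2}\simeq(A\otimes V)_{C_2}$, so $L_1^k(A;M_V)=0$. By (4)
we get $H_1(C_2;A\otimes V)=0$ for all $V$, and $A$ is tame.
\end{proof}

Theorems \ref{thm:alpha} and \ref{thm:beta} and Lemma \ref{lem:tame}(2) combine to
give the following.

\begin{cor}\label{cor:flat}
Let $A$ be flat over $k$. There are isomorphisms
\[ \ihh^k_*(A;M)\cong L^k_*(A;M)\cong\hr^{+,k}_*(A;M) \]
for all $M$ if and only if $A$ is flat over $k[C_2]$. In this case they are given
by $\beta\alpha$ and $\beta^{-1}$.\qed
\end{cor}

Taking $z=\frac12$ in Lemma \ref{lem:tame}(1) we recover \eqref{eq:lr}.

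\section{Commutative algebras and arbitrary finite groups}

Let $G$ be a finite group that acts by $k$-algebra maps on a commutative
$k$-algebra $R$. Let $X$ be a simplicial $G$-set that is finite in each degree.
The Loday construction $\cL_X^{G,\und k^c}(\fx R)$ of \cite[\S 8]{lrz} is a
simplicial $G$-Tambara functor under $\und k^c$. Its free level is the ordinary
Loday construction $\cL_X^k(R)$ with the diagonal action. As in
\eqref{eq:transfer} we obtain a transfer
\[ \beta^X\colon\bH_*(G;\cL^k_X(R))\ra
\pi_*\bigl(\cL^{G,\und k^c}_X(\fx R)(G/G)\bigr). \]
We use Tambara's addition formula \cite{tambara} in the following form: in any
Tambara functor, $\norm_e^H$ is additive modulo transfers from proper subgroups of
$H$.

\begin{lem}\label{lem:tambara}
Let $\und S$ be a $G$-Tambara functor under $\und k^c$, and assume that
$\sum_{g\in G}gz=1$ for some $z\in\und S(G/e)$. Let $\und Y$ be an $\und S$-module
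and put $Y=\und Y(G/e)$. Then for all subgroups $H\leq G$ we have
$\hat H^*(H;Y)=0$, and the maps
\[ Y_H\xrightarrow{\ \tr_e^H\ }\und Y(G/H)\xrightarrow{\ \res_e^H\ }Y^H \]
are bijective.
\end{lem}
\begin{proof}
Summing $gz$ over representatives of the cosets $Hg$ gives an element $z_H$ with
$\sum_{h\in H}hz_H=1$. Multiplication by $z_H$ exhibits the identity of $Y$ as a
trace, so $\hat H^*(H;Y)=0$. In particular, the composite $Y_H\ra Y^H$ is
bijective.

We show by induction on $|H|$ that the ideal $I_H=\tr_e^H(\und S(G/e))$ contains
$1$. This is clear for $H=e$. For $H\neq e$ the induction hypothesis implies that
$I_H$ contains all transfers from proper subgroups. The map from $\und k^c$ shows
that $|H|=\tr_e^H(1)\in I_H$. As $\norm_e^H$ is $H$-invariant, we find
\[ 1=\norm_e^H\Bigl(\sum_{h\in H}hz_H\Bigr)\equiv\sum_{h\in H}\norm_e^H(hz_H)
=|H|\,\norm_e^H(z_H)\equiv0\pmod{I_H}. \]
Write $1=\tr_e^H(w)$. Each $y\in\und Y(G/H)$ equals $\tr_e^H(w\cdot\res_e^Hy)$. So
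the first map is onto, and hence both maps are bijective.
\end{proof}

\begin{thm}\label{thm:G}
The following are equivalent.
\begin{enumerate}
\item The map $\beta^X$ is an isomorphism.
\item The map $\beta^X$ is surjective in degree zero.
\item There is a $z\in\pi_0\cL_X^k(R)=R^{\otimes\pi_0X}$ with
$\sum_{g\in G}gz=1$.
\end{enumerate}
If they hold, then
$\und\pi_n\cL_X^{G,\und k^c}(\fx R)\cong\fx{(\pi_n\cL_X^k(R))}$ for all $n$.
\end{thm}
\begin{proof}
Reflexive coequalizers of Tambara functors are computed levelwise. Therefore
$\und S=\und\pi_0\cL_X^{G,\und k^c}(\fx R)$ is a Tambara functor under $\und k^c$,
and all $\und\pi_n$ are $\und S$-modules. Clearly (1) implies (2). If (2) holds,
then $1=\tr_e^G(z)$ for some $z$, and restricting to $G/e$ gives (3).

Assume (3) and apply Lemma \ref{lem:tambara} to $\und Y=\und\pi_n$. This proves
the last claim. It also shows that the hyperhomology spectral sequence collapses,
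so that $(\pi_n\cL^k_X(R))_G\ra\bH_n(G;\cL_X^k(R))$ is bijective. The composite of
this map with $\beta^X$ is $\tr_e^G$, which is bijective by the same lemma.
\end{proof}

If $X$ is connected, then $X\ra G/G$ identifies $\pi_0\cL_X^k(R)$ with the
$G$-ring $R$. This applies to the unreduced suspension of $G$, which is proposed
in \cite[Remark 7.9]{lr} as a source of reflexive homology for other groups.

\begin{cor}\label{cor:comm}
For a commutative $k$-algebra $R$ with involution, the following conditions on
$\beta\colon\hr^{+,k}_*(R)\ra L_*^k(R)$ are equivalent to the existence of $z\in R$
with $z+\bar z=1$:
\begin{enumerate}
\item $\beta$ is an isomorphism;
\item $\beta$ is surjective in degree zero;
\item $\beta$ is injective in some odd degree.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) and (2) this is Theorem \ref{thm:G} with $X=S^\sigma$. Since $S^\sigma$
has a fixed point, the constant simplicial object $\fx R$ is a retract of the
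Loday construction. So $H_n(C_2;R)$ is a direct summand of $\hr_n^{+,k}(R)$, and
$\beta$ vanishes on it for $n>0$. For odd $n$ this summand is $\hat H^0(R)$. Thus
(3) implies that $1$ is a trace.
\end{proof}

\begin{rem}
Unlike Corollary \ref{cor:flat}, this criterion has to refer to the natural map.
For $k=\F_2$ the algebra $R=\F_2[x_1,\bar x_1,x_2,\bar x_2,\dots]$ is not tame. The
endomorphism $1+\tau$ of $\HH^k_n(R)\cong\Omega^n_R$ has infinite rank and factors
through both $\hr_n^{+,k}(R)$ and $L_n^k(R)$. So these two vector spaces have
countably infinite dimension and are abstractly isomorphic.
\end{rem}

\section{The case of a single algebra with anti-involution}

For a complex $\und C$ of $\und k^c$-modules let $\Phi(\und C)$ be the mapping cone
of \eqref{eq:transfer}. The functor $\Phi$ preserves quasi-isomorphisms. For a
single module it is, up to signs,
\[ \Phi(\und X)=\bigl(\und X^t\xleftarrow{\ \tr\ }\und X^u
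\xleftarrow{1-\tau}\und X^u\xleftarrow{1+\tau}\und X^u\leftarrow\cdots\bigr). \]
Thus $H_q\Phi(\fx V)=\hat H^{-q}(V)$ for $q\geq0$. We set
\[ \Phi_*(A;M)=H_*\Phi(\cL(\fx M)),\qquad T_*(A;M)=H_*\LBr(\cL(\fx M)). \]

\begin{prop}\label{prop:les}
There is a natural long exact sequence
\[ \cdots\ra\Phi_{n+1}(A;M)\ra\hr^{+,k}_n(A;M)\xrightarrow{\ \beta\ }
L^k_n(A;M)\ra\Phi_n(A;M)\ra\cdots, \]
and $\Phi_*(A;M)$ is annihilated by $2$.
\end{prop}
\begin{proof}
The sequence is that of the mapping cone. Multiplication by $2$ on $\und k^c$
factors through $\und F$, so on $\und C$ it factors through
$\und F\bx\und C\cong\fx{(k[C_2]\otimes\und C^u)}$. The complex
$\Phi(\und F\bx\und C)$ is acyclic.
\end{proof}

\begin{lem}\label{lem:hurewicz}
For every complex $\und C$ there is a first quadrant spectral sequence
\[ E^2_{p,q}=H_p\bigl(\LBr(\und C)\otimes^{\mathbb L}_{k/2}\hat H^{-q}(k)\bigr)
\Longrightarrow H_{p+q}\Phi(\und C). \]
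The complex $\Phi(\und C)$ is acyclic if and only if $\LBr(\und C)$ is. Otherwise
their lowest non-zero homology groups lie in the same degree and are isomorphic.
\end{lem}
\begin{proof}
We may replace $\und C$ by a quasi-isomorphic complex of permutation functors.
Then $\LBr(\und C)=\Br(\und C)$ is a complex of free $k/2$-modules.

An element $x\in\und X^t$ defines a map $\und k^c\ra\und X$, hence a map
$\hat H^{-q}(k)\ra H_q\Phi(\und X)$. If $x$ is a transfer, then the first map
factors through $\und F$ and the second is zero. We obtain a natural map
\[ \Br(\und X)\otimes_{k/2}\hat H^{-q}(k)\ra H_q\Phi(\und X). \]
It is bijective for $\und k^c$ and for $\und F$, so for all permutation functors.
Filtering $\Phi(\und C)$ by the degree in $\und C$ now gives the spectral sequence.

Suppose that $H_p\Br(\und C)=0$ for $p<n$. By the K\"unneth spectral sequence,
$E^2_{p,q}=0$ for $p<n$ and all $q$. Hence $H_p\Phi(\und C)=0$ for $p<n$, and
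$H_n\Phi(\und C)\cong E^2_{n,0}=H_n\Br(\und C)$. The remaining claims follow.
\end{proof}

If $A$ is flat, then $\und N$ is good. A left $\und N$-module has a projective
resolution with terms $\und N\bx\und G$, where the $\und G$ are permutation
functors. These terms are good. Applying $\Br$ therefore represents $\LBr$ by a
complex of free $A^{(1)}$-modules, which is unique up to homotopy. The same works
for right modules, and for bimodules with the terms
$\und N\bx\und G\bx\und N$. We view $\fx M\bx\fx A$ as a bimodule through the left
action on $\fx M$ and the right action on $\fx A$.

\begin{thm}\label{thm:single}
Let $n\geq0$. The map $\beta\colon\hr^{+,k}_*(A;M)\ra L^k_*(A;M)$ is bijective in
degrees less than $n$ and surjective in degree $n$ if and only if $T_i(A;M)=0$ for
all $i\leq n$. In particular, $\beta$ is an isomorphism if and only if
$T_*(A;M)=0$. If $A$ is flat over $k$, then these groups are as follows.
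\begin{enumerate}
\item For arbitrary $k$,
\[ T_*(A;M)\cong\HH_*^{k/2}\bigl(A^{(1)};\LBr(\fx M\bx\fx A)\bigr). \]
\item If $k$ is a field of characteristic $2$, then
\[ T_*(A;M)\cong\Tor_*^{A^{(1)}}\bigl(\hat H^0(A),\hat H^0(M)\bigr). \]
\item If $k=\Z$, then
\[ T_*(A;M)\cong H_*\bigl(\LBr(\fx A)\otimes^{\mathbb L}_{A/2}\LBr(\fx M)\bigr). \]
Here $\LBr(\fx M)$ has homology $\hat H^0(M)$ in degree $0$, homology
$\hat H^{-1}(M)$ in degree $1$, and no other homology.
\end{enumerate}
\end{thm}
\begin{proof}
The first two assertions follow from Proposition \ref{prop:les} and Lemma
\ref{lem:hurewicz}. Assume now that $A$ is flat.

(1) Moving $\fx M$ to the front identifies $\cL(\fx M)$ with the Hochschild
complex of $\und N$ with coefficients in $\fx M\bx\fx A$. Let $\und Q$ be a
bimodule resolution of $\fx M\bx\fx A$ as above. Since $\und N^{\bx p}\bx-$ is
exact, the Hochschild complex with coefficients in $\und Q$ is quasi-isomorphic to
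$\cL(\fx M)$. Its terms $\und Q_q\bx\und N^{\bx p}$ are good, so its Brauer quotient
computes $T_*(A;M)$. As $\Br$ is monoidal, Lemma \ref{lem:normflat} identifies this
quotient with the Hochschild complex of $A^{(1)}$ with coefficients in
$\Br(\und Q)$.

For (2) and (3), suppose that the higher derived box products of $\fx A$ and
$\fx M$ over $\und k^c$ vanish. Choose resolutions $\und P\ra\fx A$ and
$\und Q\ra\fx M$ by right and left $\und N$-modules as above. Their terms are flat
over $\und k^c$, so $\und P\bx\und Q\ra\fx A\bx\fx M$ is a quasi-isomorphism. Hence
so is $B(\und P,\und N,\und Q)\ra\cL(\fx M)$. The source consists of good modules,
and its Brauer quotient is
\[ B(\Br\,\und P,A^{(1)},\Br\,\und Q)\simeq
\Br\,\und P\otimes_{A^{(1)}}\Br\,\und Q. \]
Under this vanishing assumption we therefore have
\begin{equation}\label{eq:kunneth}
T_*(A;M)\cong H_*\bigl(\LBr(\fx A)\otimes^{\mathbb L}_{A^{(1)}}\LBr(\fx M)\bigr).
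\end{equation}

(2) Over a field of characteristic $2$ we have $(1+\tau)^2=0$, so every
$k[C_2]$-module is a direct sum of copies of $k$ and $k[C_2]$. Thus $\fx A$ and
$\fx M$ are permutation functors. The assumption holds, and their derived Brauer
quotients are $\hat H^0(A)$ and $\hat H^0(M)$.

(3) The module $A$ is a filtered union of $\Z[C_2]$-lattices. Each of these is a
direct sum of copies of $\Z$, of $\Z[C_2]$ and of the sign representation $\Z^-$
\cite{reiner}. The first two give projective functors, and
\[ 0\ra\und\Z^c\ra\und F\ra\fx{(\Z^-)}\ra0 \]
is a projective resolution. The box product of its first map with $\fx M$ is the
injection $\fx M\ra\fx{(\Z[C_2]\otimes M)}$. So the assumption holds, and
\eqref{eq:kunneth} applies with $A^{(1)}=A/2$. To find the homology of
$\LBr(\fx M)$, consider the complex
\[ K(\und X)=\bigl(\und X^t\xleftarrow{\ \tr\ }\und X^u\xleftarrow{1-\tau}
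\und X^u\xleftarrow{\ \res\ }\und X^t\bigr) \]
in degrees $0$ to $3$. It is exact in $\und X$, has $H_0=\Br(\und X)$, and has no
higher homology for $\und X=\und\Z^c$ or $\und X=\und F$. It therefore computes
the derived functors of $\Br$. For $\und X=\fx M$ its homology is as stated.
\end{proof}

\section{Examples}\label{sec:exs}

\subsection{Tame rings in which $2$ is not invertible}
The ring of integers of a quadratic field, with the Galois involution, contains an
element of trace one if and only if the discriminant is odd. In that case
\eqref{eq:lr} holds, with arbitrary coefficients. For even discriminant $\alpha$ is
still an isomorphism, but $\beta$ fails to be injective in every odd degree.

A tame ring need not have a central element of trace one. Consider the Weyl
algebra $A=\Z\langle x,y\rangle/(yx-xy-1)$ with $\bar x=1-x$ and $\bar y=y$. Its
center is $\Z$. The filtration by the degree in $y$ has quotients isomorphic to the
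tame ring $\Z[x]$. Hence $\hat H^*(A)=0$, and $A$ is tame by Lemma
\ref{lem:tame}(3).

\subsection{Trivial involutions in characteristic $2$}
Let $R$ be a smooth commutative algebra with trivial involution over a field $k$
of characteristic $2$. Then $\hat H^0(R)=R$ is flat over $R^{(1)}$, which acts by
the relative Frobenius. By Theorem \ref{thm:single}(2) the spectral sequence of
Lemma \ref{lem:hurewicz} is concentrated in the column $p=0$. We obtain a long
exact sequence
\[ \cdots\ra\hr^{+,k}_n(R)\ra L^k_n(R)\ra R\otimes_{R^{(1)}}R\ra
\hr^{+,k}_{n-1}(R)\ra\cdots. \]
For $R=\F_2$ this accounts for the discrepancy found in \cite[\S 8.1]{lr}.

\subsection{A ring for which $\alpha$ is not an isomorphism}
Let $k=\Z$ and $V=\Z/3^\infty$. Let $D=\Z[\frac12]\oplus V$ be the square-zero
extension and let $R=D\times D$, with the involution that exchanges the factors.
Since $2$ is invertible, $\hr^{+,\Z}_*(R)$ and $\ihh^\Z_*(R)$ are the coinvariants
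of $\HH_*(R)$ and of $\Tor^{R^e}_*(R,R)$. Splitting along the two central
idempotents gives
\[ L^\Z_*(R)\cong\hr^{+,\Z}_*(R)\cong\HH_*(D),\qquad
   \ihh^\Z_*(R)\cong\Tor_*^{D^e}(D,D). \]
As $V\otimes V=0$, the normalized Hochschild complex of $D$ over $\Z[\frac12]$
vanishes above degree one. The kernel $I$ of $D^e\ra D$ is isomorphic to $V$, and
$D^e$ acts on it through the augmentation to $\Z[\frac12]$. Therefore
$\Tor_3^{D^e}(D,D)\cong\Tor_1^{D^e}(I,I)$ has the retract
$\Tor_1^{\Z[1/2]}(V,V)\cong V$. So $\ihh_3^\Z(R)\neq0=\hr_3^{+,\Z}(R)$, and flatness
cannot simply be deleted from \eqref{eq:lr}.

\subsection{Quiver algebras}
Let $k=\F_2$, so that $A^{(1)}=A$. For $m\geq2$ let $A$ have a basis of orthogonal
idempotents $e_i$ and arrows $x_i=e_ix_ie_{i+1}$, with $i\in\Z/2m$, where all
products of two arrows vanish. Put $\bar e_i=e_{1-i}$ and $\bar x_i=x_{-i}$. Then
$\hat H^0(A)$ has the basis $x_0,x_m$. If $S_i$ denotes the simple module at $e_i$,
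it is $S_0\oplus S_m$ as a left module and $S_1\oplus S_{m+1}$ as a right module.

The normalized bar complex relative to the span of the $e_i$ has zero
differential. So $\Tor_p^A(S_i,S_j)$ has as a basis the paths of length $p$ from
$i$ to $j$. Consequently $T_p(A;A)\neq0$ if and only if $p\equiv-1\pmod m$. The map
$\beta$ for $M=A$ is thus bijective in degrees less than $m-2$, but it is not an
isomorphism. In contrast to Corollary \ref{cor:comm}, no fixed finite range of
degrees decides the question for associative algebras.

The algebra with basis $e_0,e_1,x_0$ and the same formulas is the algebra of upper
triangular $2\times2$ matrices. Here $\hat H^0(A)$ is spanned by $x_0$, so $A$ is
not tame. There is no path from $1$ to $0$, so $T_*(A;A)=0$ and \eqref{eq:lr}
holds.

\subsection{Over $\Z$ the derived tensor product is needed}
By Theorem \ref{thm:single}(3), a torsion-free ring $A$ satisfies \eqref{eq:lr} if
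$\Tor_*^{A/2}(\hat H^i(A),\hat H^j(A))=0$ for all $i,j\in\{0,-1\}$. We show that
this condition is not necessary.

Let $D=\Z[x,y]$ and let $A_0=D\times D$ carry the exchange involution. Let $A_0$
act on $U_0=D[\frac1{xy}]$ and $U_1=D[\frac1x]\oplus D[\frac1y]$ through its first
factor, and on $U_2=D/(x,y)$ through its second factor. The involution turns $U_i$
into a right module $\bar U_i$. With the flip, $S(U_i)=U_i\otimes\bar U_i$ is an
involutive bimodule and a permutation module, and $\hat H^0(S(U_i))=U_i/2$. Let
$f\colon U_1\ra U_0$ be the sum of the inclusions, and define $M$ by the exact
sequence
\[ 0\ra S(U_1)\xrightarrow{(S(f),\,\id\otimes(1+\tau))}
S(U_0)\oplus\bigl(S(U_1)\otimes\Z[C_2]\bigr)\ra M\ra0. \]
If we forget the involution, then $M\cong S(U_0)\oplus S(U_1)$. Let
$A=A_0\oplus M\oplus S(U_2)$ be the square-zero extension. It is torsion-free.

The sequence stays exact on fixed points because $H^1(C_2;S(U_1))=0$. Moreover
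$A_0$ is free over $\Z[C_2]$. As a complex of left $A/2$-modules we therefore have
\[ \LBr(\fx A)\simeq\bigl(U_1/2\xrightarrow{\ f\ }U_0/2\bigr)\oplus U_2/2, \]
and likewise on the right with the $\bar U_i$. All derived tensor products
$\bar U_i/2\otimes^{\mathbb L}_{A_0/2}U_j/2$ vanish. Indeed, either the two modules
belong to different factors of $A_0$, or one of them is killed by $x$ and $y$
while $x$ or $y$ is invertible on each summand of the other.

As a right $A_0$-module, $M\oplus S(U_2)$ is a direct sum of copies of the
$\bar U_i$. It follows that $A/2\otimes^{\mathbb L}_{A_0/2}U_j/2\simeq U_j/2$, and
then that $\bar U_i/2\otimes^{\mathbb L}_{A/2}U_j/2\simeq0$ for all $i,j$. Hence
$T_*(A;A)=0$ and \eqref{eq:lr} holds. However,
$\hat H^{-1}(A)=\ker(U_1/2\ra U_0/2)\cong D/2$, so
$\hat H^0(A)\otimes_{A/2}\hat H^{-1}(A)$ has the non-zero summand
$\bar U_2/2\otimes_{A/2}D/2\cong\F_2$.

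\end{document}
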